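\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathbf{E}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\nn}{\boldsymbol{\nu}}
\newcommand{\MtE}{\mathbf{S}_\Gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Grad}{\nabla_\Gamma}
\newcommand{\Div}{\operatorname{div}_\Gamma}
\newcommand{\Rot}{\operatorname{curl}_\Gamma}
\newcommand{\Rotv}{\operatorname{\mathbf{curl}}_\Gamma}
\newcommand{\rot}{\operatorname{\mathbf{curl}}}
\newcommand{\Lap}{\Delta_\Gamma}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
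\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Omext}{\Omega_{\mathrm{ext}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title{Necessary and sufficient conditions for electromagnetic scattering with second order Generalized Impedance Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-harmonic electromagnetic scattering by a Lipschitz obstacle with the impedance operator $\Rotv\eta\Rot+\Grad\ga\Div+\ld$. The coefficients are bounded, measurable and passive. They may vanish, and their imaginary parts may change sign. We show that the problem is of Fredholm type exactly when two scalar problems on the boundary are. This gives necessary and sufficient conditions of well-posedness for the three operators considered by Chaulet, including the case he left open. We then determine all compact sets $K\subset\bC^3$ of passive values such that the problem is of Fredholm type in its energy space for every choice of coefficients with values in $K$. They are the sets that avoid four explicit resonances. The criterion depends neither on the obstacle nor on the frequency.\\[2pt]
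\textbf{Keywords:} Maxwell's equations, Generalized Impedance Boundary Conditions, Degenerate coefficients, Fredholm property, Hodge decomposition
\end{abstract}

\section{Introduction}
Thin coatings and good conductors are commonly replaced by a condition on the boundary $\Ga$ of the scatterer (see \cite{BL,HJN}). We are interested in conditions of the form
\[
\nn\times\ee+\Z\hh_T=\ff\quad\text{on }\Ga,\qquad \Z=\Rotv\eta\Rot+\Grad\ga\Div+\ld ,
\]
where $\nn$ is the outward unit normal and $\hh_T$ is the tangential part of the magnetic field. Passivity of the material means that $\eta$, $-\ga$ and $\ld$ have non negative real parts. It implies uniqueness of the scattered field, and our aim is to find what must be added to it to obtain existence.

The closest earlier work is that of Chaulet \cite{Cha}, to whose arXiv version we refer. For a simply connected $C^{1,1}$ obstacle he proved well-posedness for the full operator, for $\ga=0$ and for $\eta=0$. In the first two cases, two of the coefficients are bounded away from zero and have imaginary parts of constant sign. In the third he assumed $\Im\ld\ge c>0$ and $\Im\ga\le-c$, and left the other signs open. Since then, frequencies off the real axis have been treated in \cite{NKL}. Eller and Karabash \cite{EK} have described the m-dissipative boundary conditions on Lipschitz domains, a question which also concerns non real frequencies. At a real frequency, Schweizer and Wiedemann \cite{SW} obtained a Fredholm alternative for matrix impedances of order zero that are uniformly positive on the orthogonal complement of their kernel. For a scalar model in two dimensions, Bourgeois and Chesnel \cite{BC} showed that a vanishing impedance can destroy the Fredholm property.

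We work on an arbitrary Lipschitz obstacle with connected boundary. We first reduce the Fredholm property to two scalar problems on $\Ga$ (Theorem \ref{th:reduction}). In the spaces of \cite{Cha} this yields necessary and sufficient conditions (Theorem \ref{th:three}). For the full operator one needs exactly $1/\eta,1/\ga\in L^\infty(\Ga)$, and for $\eta=0$ exactly $1/\ga\in L^\infty(\Ga)$, whatever the signs of the imaginary parts.

Our main result, Theorem \ref{th:main}, concerns coefficients that may degenerate in any way. Think of a compact set $K$ of passive triples $(\eta,-\ga,\ld)$ as a list of available materials. We characterise the sets $K$ for which every measurable arrangement of these materials gives a Fredholm problem in the energy space. For every other $K$, on every obstacle and at every frequency, we build a piecewise constant arrangement for which some data admit no solution. For example, a homogeneous coating gives a Fredholm problem for all bounded thickness profiles, which may vanish, if and only if neither its permittivity nor its permeability is a negative real number.

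Several of our tools come from elsewhere. The surface formulation is that of \cite{Cha}, and the use of the Hodge decomposition to separate the two signs of a Maxwell boundary operator is standard in boundary element analysis \cite{BHPS}. A reduction to two scalar problems appears in \cite{BCC} for sign-changing coefficients in the volume. That the sign of a coefficient placed between two Laplacians can be irrelevant was observed in \cite{Che}. Singular sequences are used as in \cite{BC}, and laminates are a classical device of homogenisation \cite{Mil}.

Section \ref{sec:setting} introduces the spaces and Section \ref{sec:abstract} contains the scalar reduction. The main theorem is stated in Section \ref{sec:wp}, where its positive part is proved. The counterexamples occupy Section \ref{sec:ill} and the appendix.

\section{Problem setting and variational spaces}\label{sec:setting}
Let $\Omega\subset\bR^3$ be a bounded Lipschitz domain with connected boundary $\Ga$ of any genus. Let $\Omext=\bR^3\setminus\overline\Omega$ and $\om>0$. A \emph{radiating field} is a pair $(\ee,\hh)$, square integrable on bounded subsets of $\Omext$, such that
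\[
\rot\hh+i\om\ee=0,\quad\rot\ee-i\om\hh=0\quad\text{in }\Omext,\qquad
\lim_{R\to\infty}\int_{\partial B_R}|\hh\times\hat x-(\hat x\times\ee)\times\hat x|^2=0 .
\]
Unless otherwise indicated, spaces and integrals are taken on $\Ga$, and $\|\cdot\|$ is the $L^2$ norm. Dualities are antilinear in the second argument. We denote by $\mathbf L^2_t$ the space of tangential $L^2$ fields and by $\cH=\mathbf H^{-1/2}_{\Rot}(\Ga)$ the space of traces $\hh_T$ of $\hh(\rot)$ fields. Its dual is $\cH^*=\mathbf H^{-1/2}_{\Div}(\Ga)$. We set
\[
D=\{p\in H^1\,|\,\Lap p\in L^2\},\qquad \mathbf D=\{\uu\in\mathbf L^2_t\,|\,\Rot\uu,\ \Div\uu\in L^2\}.
\]
Fix a ball $B_R\supset\overline\Omega$ and let $U=B_R\setminus\overline\Omega$. For $p\in H^{1/2}$, let $\cE p\in H^1(U)$ be the harmonic function equal to $p$ on $\Ga$ and to $0$ on $\partial B_R$, and let $\Lambda p=-\partial_\nu\cE p$. We use the inner products
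\[
(p,p')_{1/2}=\langle\Lambda p,p'\rangle=\int_U\nabla\cE p\cdot\nabla\overline{\cE p'},\qquad(\phi,\phi')_{-1/2}=\langle\phi,\Lambda^{-1}\phi'\rangle ,
\]
for which $\Lambda$ is an isometry of $H^{1/2}$ onto $H^{-1/2}$. We need the following known facts.
\begin{itemize}
\item[(F1)] \emph{Hodge decomposition} \cite{BCS,BHPS,EK}. Each $\uu\in\cH$ has a unique decomposition $\uu=\Grad p+\Rotv q+\mathbf h$. Here $p\in H^{1/2}$ and $q\in H^1$ have zero mean, $\phi:=\Rot\uu=-\Lap q\in H^{-1/2}$, and $\mathbf h$ belongs to the finite dimensional space $\mathbf N$ of $\mathbf L^2_t$ fields with zero divergence and curl. The map $\uu\mapsto(p,\phi,\mathbf h)$ is an isomorphism onto the triples in $H^{1/2}\times H^{-1/2}\times\mathbf N$ whose first two entries have zero mean.
\item[(F2)] \emph{Regularity} \cite{Cos}, \cite[chapter 3]{Mon}. An $L^2(U)$ field with curl and divergence in $L^2(U)$, and with either its tangential or its normal trace in $L^2(\partial U)$, belongs to $H^{1/2}(U)$, with the corresponding estimate.
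\item[(F3)] \emph{Exterior problem} \cite{Mon,OP}. Each $\uu\in\cH$ is the trace $\hh_T$ of a unique radiating field, which depends continuously on $\uu$. Thus $\MtE\uu:=\nn\times\ee$ defines a bounded operator $\cH\to\cH^*$. By Green's formula and Rellich's lemma, $\Re\langle\MtE\uu,\uu\rangle>0$ for $\uu\ne0$.
\item[(F4)] \emph{Meyers' theorem} \cite{Mey}, applied in Lipschitz charts. If $p\in D$, then $\Grad p\in L^{\varrho}$ for some $\varrho>2$. In particular $p$ is continuous.
\end{itemize}
Since $H^{-1/2}$ embeds compactly in $H^{-1}$, (F1) shows that
\begin{equation}\label{eq:w}
\uu\mapsto\ww:=\uu-\Grad p\quad\text{is compact from $\cH$ into $\mathbf L^2_t$.}
\end{equation}
Moreover $\uu\in\mathbf D$ if and only if $p\in D$ and $\phi\in L^2$, and then $\Div\uu=\Lap p$.

From now on we write $g=-\ga$ and $z=(\eta,g,\ld)\in(L^\infty)^3$. Let $m=(m_\eta,m_g,m_\ld)$ be bounded non negative weights with $|\eta|\le Cm_\eta$, $|g|\le Cm_g$ and $|\ld|\le Cm_\ld$. We define $V_m$ as the completion of $\mathbf D$ for the norm
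\[
\|\uu\|_{V_m}^2=\|\uu\|_{\cH}^2+\int m_\eta|\Rot\uu|^2+m_g|\Div\uu|^2+m_\ld|\uu|^2 .
\]
The \emph{energy space} $V$ corresponds to $m=(|\eta|,|g|,|\ld|)$. The inclusion $\mathbf D\subset\cH$ extends to a bounded map $j:V_m\to\cH$. We call a weight \emph{tame} if it vanishes almost everywhere outside an open set on which its inverse is locally bounded. Continuous weights are tame. So are weights that are constant on each of countably many disjoint open sets covering $\Ga$ up to a null set; we call such functions \emph{piecewise constant}.

\begin{lemma}\label{le:tame}
If the three weights are tame, then $j$ is injective, so that $V_m\subset\cH$.
\end{lemma}
\begin{proof}
Let $(\uu_n)\subset\mathbf D$ be a Cauchy sequence of $V_m$ that tends to $0$ in $\cH$. Then $p_n\to0$ in $L^2$, $\ww_n\to0$ in $\mathbf L^2_t$ and $\phi_n\to0$ in $H^{-1/2}$. On the open sets attached to the three weights, $\phi_n$, $\Lap p_n$ and $\Grad p_n$ respectively converge locally in $L^2$. The first and third limits vanish, as one sees by testing in a chart. On the second set, Caccioppoli's inequality gives $\Grad p_n\to0$ locally in $L^2$, so the second limit vanishes too. Hence $\uu_n\to0$ in $V_m$.
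\end{proof}

\section{Study of the abstract boundary value problem}\label{sec:abstract}
\subsection{The surface formulation}
The operator $A=\MtE+\Z:V_m\to V_m^*$ is defined by continuity from
\[
\langle A\uu,\vv\rangle=\langle\MtE\uu,\vv\rangle+\int\eta\Rot\uu\,\Rot\overline\vv+g\Div\uu\,\Div\overline\vv+\ld\,\uu\cdot\overline\vv,\qquad\uu,\vv\in\mathbf D.
\]
Following \cite{Cha}, a solution of the scattering problem with datum $\ff\in V_m^*$ is a radiating field such that $\hh_T=j\uu$ and $A\uu=\ff$ for some $\uu\in V_m$. For an incident wave $(\ee^i,\hh^i)$, the trace of the total magnetic field solves this equation with $\ff=\MtE\hh_T^i-\nn\times\ee^i\in\cH^*$.

\begin{lemma}\label{le:S}
Up to a compact form on $\cH\times\cH$,
\[
\langle\MtE\uu,\uu'\rangle=-i\om\,(p,p')_{1/2}+\frac i\om\,(\phi,\phi')_{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $(\ee,\hh)$ and $(\ee',\hh')$ be the radiating fields associated with $\uu$ and $\uu'$. Green's formula gives
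\[
\langle\MtE\uu,\uu'\rangle=i\om\int_U(\ee\cdot\overline{\ee'}-\hh\cdot\overline{\hh'})+\int_{\partial B_R}\hat x\times\ee\cdot\overline{\hh'},
\]
and the last term is compact by interior regularity. The fields
\[
\hh-\nabla\cE p\qquad\text{and}\qquad\ee+\tfrac i\om\nabla\cE\Lambda^{-1}\phi
\]
are divergence free, have their curls in $L^2(U)$, and are smooth near $\partial B_R$. On $\Ga$ the first has tangential trace $\ww\in\mathbf L^2_t$. The second has zero normal trace, because $\nn\cdot\ee=\frac i\om\phi$. By (F2), both depend compactly on $\uu$ as elements of $L^2(U)$. Substituting in Green's formula proves the lemma.
\end{proof}

\subsection{Reduction to two scalar problems}
Let $X_1$ and $X_2$ be the completions of $D$ and $L^2$ for the norms
\[
\|p\|_{X_1}^2=\|p\|_{1/2}^2+\int m_g|\Lap p|^2+m_\ld|\Grad p|^2,\qquad\|\phi\|_{X_2}^2=\|\phi\|_{-1/2}^2+\int m_\eta|\phi|^2 .
\]
They are isometric to closed subspaces of $H^{1/2}\times L^2\times\mathbf L^2_t$ and $H^{-1/2}\times L^2$. Let $B_l:X_l\to X_l^*$ be the operators of the forms
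\begin{align*}
b_1(p,\xi)&=\int g\,\Lap p\,\Lap\overline\xi+\ld\,\Grad p\cdot\Grad\overline\xi\;-\;i\om\,(p,\xi)_{1/2},\\
b_2(\phi,\zeta)&=\int\eta\,\phi\,\overline\zeta\;+\;\frac i\om\,(\phi,\zeta)_{-1/2}.
\end{align*}
A \emph{singular sequence} for an operator $B$ is a sequence of unit vectors $x_n\rightharpoonup0$ with $Bx_n\to0$.

\begin{theorem}\label{th:reduction}
For any $z\in(L^\infty)^3$ the following are equivalent: $A$ is Fredholm; $B_1$ and $B_2$ are Fredholm; neither $B_1$ nor $B_2$ has a singular sequence. If these properties hold, $A$ has index zero. If they fail, $A$ is not onto.
\end{theorem}
\begin{proof}
Since $m_\ld$ is bounded, (F1) and \eqref{eq:w} show that $\uu\mapsto(p,\phi,\mathbf h)$ extends to an isomorphism of $V_m$ onto $\mathring X_1\times\mathring X_2\times\mathbf N$. Here $\mathring X_l$ is the closed hyperplane of elements of $X_l$ with zero mean. The difference
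\[
\int\ld\,\uu\cdot\overline{\uu'}-\int\ld\,\Grad p\cdot\Grad\overline{p'}=\int\ld\,\ww\cdot\overline{\uu'}+\int\ld\,\Grad p\cdot\overline{\ww'}
\]
is a compact form on $V_m$, by \eqref{eq:w}. With Lemma \ref{le:S}, the form of $A$ therefore equals $b_1(p,p')+b_2(\phi,\phi')$ up to a compact form. Compact perturbations, and finite dimensional changes of the space on which a form is defined, preserve the semi-Fredholm properties and the index. So $A$ and $B_1\oplus B_2$ share them.

Next, $b_l(x,x')=b_l(\overline{x'},\overline x)$, so conjugation maps the kernel of $B_l$ onto the annihilator of its range. Hence $B_l$ is Fredholm of index zero as soon as it is semi-Fredholm. Finally, an operator has closed range and finite dimensional kernel exactly when it has no singular sequence, and a surjective operator is semi-Fredholm.
\end{proof}

\subsection{Existence and uniqueness}
\begin{hypothesis}\label{hyp:passive}
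The real parts of $\eta$, $g=-\ga$ and $\ld$ are non negative almost everywhere.
\end{hypothesis}

\begin{theorem}\label{th:exist}
Under Hypothesis \ref{hyp:passive}, the scattering problem has at most one solution. If $A$ is Fredholm, it has a solution for every $\ff\in\cH^*$, and this solution depends continuously on $\ff$. If the weights are tame, $A$ is injective, and it is an isomorphism from $V_m$ onto $V_m^*$ if and only if it is Fredholm.
\end{theorem}
\begin{proof}
If $\langle A\uu,\uu\rangle=0$, taking the real part and using (F3) gives $j\uu=0$. This applies to the kernel of $A$, which proves uniqueness. It also applies to the annihilator of the range of $A$. Thus the range contains $\cH^*$ when it is closed, and continuity follows from the open mapping theorem. The last assertion follows from Lemma \ref{le:tame} and Theorem \ref{th:reduction}.
\end{proof}

\section{Well-posedness for second order surface differential operators}\label{sec:wp}
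\subsection{The case of the unweighted spaces}
As $D$ is dense in $H^1$ and $L^2$ is dense in $H^{-1/2}$, the weights $(1,1,1)$, $(1,0,1)$ and $(0,1,1)$ give the three spaces below. They are the spaces in which $\hh_T$ is sought in \cite{Cha}.

\begin{theorem}\label{th:three}
Assume Hypothesis \ref{hyp:passive}.
\begin{itemize}
\item[(a)] For $\Z=\Rotv\eta\Rot+\Grad\ga\Div+\ld$ and $V_m=\mathbf D$, the operator $A$ is an isomorphism if and only if $1/\eta\in L^\infty$ and $1/\ga\in L^\infty$.
\item[(b)] For $\Z=\Rotv\eta\Rot+\ld$ and $V_m=\{\uu\in\mathbf L^2_t\,|\,\Rot\uu\in L^2\}$, it is an isomorphism if and only if $1/\eta\in L^\infty$ and $\Div\ld\Grad:H^1\to H^{-1}$ is Fredholm.
\item[(c)] For $\Z=\Grad\ga\Div+\ld$ and $V_m=\{\uu\in\cH\cap\mathbf L^2_t\,|\,\Div\uu\in L^2\}$, it is an isomorphism if and only if $1/\ga\in L^\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorems \ref{th:reduction} and \ref{th:exist} we only have to decide when $B_1$ and $B_2$ are Fredholm. If $m_\eta=1$, then $X_2=L^2$ and $B_2$ is a compact perturbation of the multiplication by $\eta$. As the surface measure has no atom, it is Fredholm exactly when $1/\eta\in L^\infty$. If $m_\eta=0$, then $X_2=H^{-1/2}$ and $B_2$ is an isomorphism.

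If $m_g=1$, then $X_1=D$ embeds compactly in $H^1$ and $\Lap:D\to L^2$ is Fredholm. So $B_1$, a compact perturbation of $\Lap^*g\Lap$, is Fredholm exactly when $1/g\in L^\infty$. If $m_g=0$ and $m_\ld=1$, then $X_1=H^1$ and $B_1$ is a compact perturbation of $-\Div\ld\Grad$.
\end{proof}

Part (c) answers the question left open in \cite{Cha}. The condition on $\ld$ in (b) follows from the Lax--Milgram lemma under the hypotheses of that paper.

\subsection{The case of degenerate coefficients}
In the rest of the paper we work in the energy space $V$. Let $K$ be a non empty compact set of triples $(\eta,g,\ld)\in\bC^3$ with non negative real parts. We call its points \emph{materials}, and we denote by $K'$ the set of materials with $g\neq0$. We attach to $K$ some subsets of the unit circle.
\begin{itemize}
\item $\Sigma_\eta$ is the set of limits of $\eta_n/|\eta_n|$ along sequences of materials with $0\ne\eta_n\to0$.
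\item $\Sigma_g$ is the set of limits of $g_n/|g_n|$ along sequences of materials with $0\ne g_n\to0$.
\item For $J\subset K$, $\Sigma_\ld(J)$ is the closure of the set of values of $\ld/|\ld|$ on the materials of $J$ with $\ld\ne0$. The point $-i$ is added to it if $\inf_J|\ld|=0$.
\end{itemize}

\begin{definition}\label{def:res}
The set $K$ is \emph{resonant} if at least one of the following holds:
\begin{itemize}
\item[(R1)] $-i\in\Sigma_\eta$;
\item[(R2)] some material has $g=0$, and $\{i,-i\}\subset\Sigma_\ld(K)$;
\item[(R3)] $\{i,-i\}\subset\Sigma_g$;
\item[(R4)] for a sign $s=\pm1$, we have $si\in\Sigma_g$ and $-si\in\Sigma_\ld(K')$.
\end{itemize}
\end{definition}

As a guide, on a plane and for constant coefficients, $B_1$ and $B_2$ act at a large wave number $k$ like $gk^4+\ld k^2-i\om k$ and $\eta+i/(\om k)$. The four conditions list the cancellations that can be produced by mixing materials.

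\begin{theorem}\label{th:main}
Fix the obstacle $\Omega$ and the frequency $\om>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is not resonant.
\item[(ii)] For every measurable $z:\Ga\to K$, the operator $A:V\to V^*$ is Fredholm of index zero.
\item[(iii)] For every piecewise constant $z:\Ga\to K$, the operator $A:V\to V^*$ is onto.
\end{itemize}
When they hold, the scattering problem has a unique solution for every measurable $z:\Ga\to K$ and every $\ff\in\cH^*$. If in addition $|\eta|$, $|\ga|$ and $|\ld|$ are tame, then $A:V\to V^*$ is an isomorphism.
\end{theorem}

\begin{remark}
For a thin coating of thickness $d\in[0,d_0]$ one has $\eta=id/(\om\epsilon)$, $\ga=0$ and $\ld=-i\om\mu d$ (see \cite{Cha}). Here $\epsilon$ and $\mu$ are non zero constants with non negative imaginary parts. Then (R1) means $\epsilon<0$, (R2) means $\mu<0$, and (R3) and (R4) never occur. Note that Theorem \ref{th:main} classifies sets of values. A particular $z$ with values in a resonant set may still give a well-posed problem, and the criterion for it is Theorem \ref{th:reduction}.
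\end{remark}

Theorem \ref{th:exist} gives the last two assertions and the implication (ii)$\Rightarrow$(iii). We prove (i)$\Rightarrow$(ii) now and (iii)$\Rightarrow$(i) in Section \ref{sec:ill}.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
By Theorem \ref{th:reduction} it suffices to exclude singular sequences, and by density we may take them in $L^2$ and $D$. We write $t_\pm=\max(\pm t,0)$.

\emph{Step 1: the operator $B_2$.} Let $\phi_n\rightharpoonup0$ in $X_2$ with $B_2\phi_n\to0$. Since (R1) fails, there is $\delta>0$ such that $(\Im\eta)_-\le C\Re\eta$ outside $W=\{|\eta|\ge\delta\}$. The functions $\zeta_n=\one_W\phi_n/\overline\eta$ tend to $0$ weakly in $L^2$, hence strongly in $H^{-1/2}$. From $b_2(\phi_n,\zeta_n)\to0$ we get $\int_W|\phi_n|^2\to0$. The real part of $b_2(\phi_n,\phi_n)$ gives $\int\Re\eta\,|\phi_n|^2\to0$, and therefore $\int(\Im\eta)_-|\phi_n|^2\to0$. The imaginary part now gives
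\[
\int(\Im\eta)_+|\phi_n|^2+\om^{-1}\|\phi_n\|_{-1/2}^2\to0 .
\]
Hence $\phi_n\to0$ in $X_2$.

\emph{Step 2: the set where $g$ is not small.} Let $p_n\rightharpoonup0$ in $X_1$ with $B_1p_n\to0$. For $\delta>0$, the functions $f_n=\one_{\{|g|\ge\delta\}}\Lap p_n/\overline g$ tend to $0$ weakly in $L^2$, so their means $c_n$ tend to $0$. Let $\xi_n$ be the solution with zero mean of $\Lap\xi_n=f_n-c_n$. It is bounded in $D$ and tends to $0$ in $H^1$. From $b_1(p_n,\xi_n)\to0$ we get
\begin{equation}\label{eq:large}
\int_{\{|g|\ge\delta\}}|\Lap p_n|^2\to0\qquad\text{for every }\delta>0 .
\end{equation}
If no material has $g=0$, this gives $p_n\to0$ in $D$ and the proof is finished. We assume from now on that some material has $g=0$.

\emph{Step 3: balance of signs.} Set
\[
G_n^\pm=\int(\Im g)_\pm|\Lap p_n|^2,\quad T_n^+=\int(\Im\ld)_+|\Grad p_n|^2,\quad T_n^-=\int(\Im\ld)_-|\Grad p_n|^2+\om\|p_n\|_{1/2}^2 .
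\]
The real and imaginary parts of $b_1(p_n,p_n)$ give
\begin{equation}\label{eq:balance}
\int\Re g\,|\Lap p_n|^2+\Re\ld\,|\Grad p_n|^2\to0,\qquad G_n^+-G_n^-+T_n^+-T_n^-\to0 .
\end{equation}
It remains to show that $G_n^\pm$ and $T_n^\pm$ all tend to $0$. Let $s=\pm1$.

If $si\notin\Sigma_g$, then $(\Im g)_s\le C\Re g$ where $|g|$ is small, so $G_n^s\to0$ by \eqref{eq:large} and \eqref{eq:balance}.

If $si\notin\Sigma_\ld(K)$, then $(\Im\ld)_s\le C\Re\ld$. For $s=-1$ we have in addition $|\ld|\ge c>0$, so that $p_n\rightharpoonup0$ in $H^1$ and $p_n\to0$ in $H^{1/2}$. For either sign we get $T_n^s\to0$.

If one of the points $\pm i$ lies outside $\Sigma_g\cup\Sigma_\ld(K)$, then \eqref{eq:balance} completes the proof. Otherwise, as (R2) and (R3) fail, there is a sign $s$ such that
\[
\Sigma_g\cap\{i,-i\}=\{si\},\qquad\Sigma_\ld(K)\cap\{i,-i\}=\{-si\}.
\]
Thus $G_n^{-s}\to0$ and $T_n^s\to0$. As (R4) fails, $\Sigma_\ld(K')$ contains neither $i$ nor $-i$, which means that $\Re\ld\ge c>0$ on $K'$. By \eqref{eq:balance},
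\begin{equation}\label{eq:loss}
\int_{\{g\ne0\}}|\Grad p_n|^2\to0 .
\end{equation}

\emph{Step 4: the case of opposite signs.} By Riesz' theorem there are $\alpha_n\to0$ in $L^2$, $\boldsymbol\beta_n\to0$ in $\mathbf L_t^2$ and $\rho_n\to0$ in $H^{1/2}$ such that
\[
b_1(p_n,\xi)=\int|g|^{1/2}\alpha_n\Lap\overline\xi+|\ld|^{1/2}\boldsymbol\beta_n\cdot\Grad\overline\xi\;+(\rho_n,\xi)_{1/2}\qquad\forall\,\xi\in D .
\]
Let $\sigma_n=g\Lap p_n-|g|^{1/2}\alpha_n\in L^2$. The identity shows that $|\int\sigma_n\Lap\overline\xi|\le C\|\xi\|_{H^1}$ for all $\xi\in D$, uniformly in $n$. This form vanishes on constants, so it equals $-\int\Grad\tilde\sigma_n\cdot\Grad\overline\xi$ for a bounded sequence $(\tilde\sigma_n)$ of $H^1$. The range of $\Lap$ consists of all $L^2$ functions with zero mean, so $\sigma_n-\tilde\sigma_n$ is constant. Hence $\sigma_n\in H^1$ and $\|\Grad\sigma_n\|\le C$.

Now $\sigma_n=0$ on $\{g=0\}$, and therefore $\Grad\sigma_n=0$ almost everywhere on this set. By \eqref{eq:loss},
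\[
\int g\,|\Lap p_n|^2=\int\sigma_n\Lap\overline{p_n}+o(1)=-\int_{\{g\ne0\}}\Grad\sigma_n\cdot\Grad\overline{p_n}+o(1)\to0 .
\]
So $G_n^+-G_n^-\to0$, and then $T_n^+-T_n^-\to0$ by \eqref{eq:balance}. One term of each pair tends to $0$, so all four do.
\end{proof}

\section{Ill-posedness for resonant sets of materials}\label{sec:ill}
We assume that $K$ is resonant. By Theorem \ref{th:reduction}, it is enough to find a piecewise constant $z:\Ga\to K$ for which $B_1$ or $B_2$ has a singular sequence.

\subsection{Wave packets and trial configurations}
A \emph{patch} is an open set $Q\subset\Ga$ with bi-Lipschitz coordinates $(y_1,y_2)\in(-1,1)^2$. The next lemma is proved in the appendix.

\begin{lemma}\label{le:packet}
Let $O\subset\Ga$ be open and non empty, and let $0<\delta<1/10$. For every sufficiently large $k$ there are a patch $Q$ with $\overline Q\subset O$, a real function $\vp\in D$ and a field $\GG\in\mathbf L^2_t$, both vanishing outside $Q$, such that $\|\vp\|=1$ and
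\begin{gather}
\|\Lap\vp+k^2\vp\|\le\delta k^2,\qquad\|\Grad\vp-\GG\|\le\delta k,\label{eq:W1}\\
\|\Lambda\vp-k\vp\|_{-1/2}+\|\Lambda\vp+k^{-1}\Lap\vp\|_{-1/2}+\|\Lambda\vp+k^{-1}\Div\GG\|_{-1/2}\le\delta k^{1/2}.\label{eq:W2}
\end{gather}
Moreover $\Div(\ell\,\GG)=\ell\Div\GG\in L^2$ for every bounded function $\ell$ of $y_2$.
\end{lemma}
Pairing the first quantities of \eqref{eq:W1} and \eqref{eq:W2} with $\vp$, we obtain
\[
k/2\le\|\Grad\vp\|\le2k,\qquad k/2\le\|\vp\|_{1/2}^2\le2k .
\]

Every measurable $\theta:Q\to[0,1]$ is a weak-$*$ limit of functions $\one_W$, where $W$ is a finite union of coordinate rectangles. Along such a sequence, $\int\one_Wf\to\int\theta f$ for $f\in L^1$, and $\one_Wf\to\theta f$ strongly in $H^{-1/2}$ for $f\in L^2$. In particular, constant fractions $\theta_l$ with sum $1$ are obtained by cutting $Q$ periodically into strips parallel to the $y_1$ axis and letting the period tend to $0$. We call this a \emph{lamination}.

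A \emph{trial configuration} consists of a patch $Q$, a piecewise constant $z:Q\to K$, and $p,\sigma\in H^1$, $\psi\in L^2$, $\FF\in\mathbf L^2_t$, all vanishing outside $Q$. Its defect and its size are
\begin{align*}
\cR&=\|\Lap p-\psi\|_{H^{-1}}^2+\int_Q\frac{|g\psi-\sigma|^2}{|g|}+\int_Q\frac{|\ld\Grad p-\FF|^2}{|\ld|}+\|\Lap\sigma-\Div\FF-i\om\Lambda p\|_{-1/2}^2,\\
\cN&=\|p\|_{1/2}^2+\int_Q|g||\psi|^2+|\ld||\Grad p|^2 .
\end{align*}
We use the conventions $0/0=0$ and $t/0=\infty$ for $t>0$.

In what follows, $O_n$ are disjoint open sets shrinking to a point. Given coefficients on patches $Q_n$ with $\overline{Q_n}\subset O_n$, we extend them to $\Ga$ by a fixed material. The resulting $z$ is piecewise constant.

\begin{lemma}\label{le:glue}
Suppose that every non empty open set contains trial configurations with $\cN>0$ and $\cR/\cN$ arbitrarily small. Then $B_1$ has a singular sequence for some piecewise constant $z:\Ga\to K$.
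\end{lemma}
\begin{proof}
Choose in $O_n$ a configuration with $\cN=1$ and $\cR\le1/n$, and define $z$ as above. Let $c$ be the mean of $\psi$ on $\Ga$, and let $p'$ be the solution with zero mean of $\Lap p'=\psi-c-\Lap p$. Then $|c|+\|p'\|_{H^1}\le C\cR^{1/2}$. So $p_n=p+p'$ belongs to $D$ and $\|p_n\|_{X_1}\to1$. For $\xi\in D$,
\begin{multline*}
b_1(p_n,\xi)=\int_Q(g\psi-\sigma)\Lap\overline\xi+\int_Q(\ld\Grad p-\FF)\cdot\Grad\overline\xi\\
+\langle\Lap\sigma-\Div\FF-i\om\Lambda p,\xi\rangle+O(\cR^{1/2}\|\xi\|_{X_1}).
\end{multline*}
By the Cauchy--Schwarz inequality, $B_1p_n\to0$. Up to terms that tend to $0$, the functions $p_n$, $|g|^{1/2}\Lap p_n$ and $|\ld|^{1/2}\Grad p_n$ are bounded in $L^2$ and supported in $O_n$. Hence $p_n\rightharpoonup0$ in $X_1$.
\end{proof}

Below we fix $O$ and $\delta$, and $\vp$, $\GG$, $Q$ are given by Lemma \ref{le:packet}. Under each of (R2), (R3) and (R4) we find a configuration with $\cR\le C\delta^2\cN$, where $C$ does not depend on $\delta$.

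\subsection{The case of (R1)}
Choose a material with $|\eta+i|\eta||\le\delta|\eta|$ and with $|\eta|>0$ so small that Lemma \ref{le:packet} applies for $k=1/(\om|\eta|)$. Put this material on $Q$. With $e=\Lambda\vp-k\vp$ we have $k\Lambda^{-1}\vp=\vp-\Lambda^{-1}e$. Therefore, whatever $z$ is outside $Q$,
\[
|b_2(\vp,\zeta)|=\Big|(\eta+i|\eta|)\int\vp\overline\zeta-i|\eta|\,(e,\zeta)_{-1/2}\Big|\le C\delta|\eta|^{1/2}\|\zeta\|_{X_2}\le C\delta\|\vp\|_{X_2}\|\zeta\|_{X_2}.
\]
Doing this in each $O_n$ with $\delta\to0$, we obtain unit vectors $\phi_n$ with $B_2\phi_n\to0$. As the supports shrink, a weak limit $\phi$ has zero component in $L^2$. The equation $B_2\phi=0$ then shows that its component in $H^{-1/2}$ is zero too. So $(\phi_n)$ is a singular sequence.

\subsection{The case of (R2)}
Let $z_0$ be a material with $g_0=0$. For all large $k$ we can find materials $z_1,z_2$ and positive fractions $\theta_0=k^{-2}$, $\theta_1$, $\theta_2$ with sum $1$ such that $\ld_*=\sum\theta_l\ld_l$ satisfies
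\[
|k\ld_*-i\om|\le\delta .
\]
Indeed, if $\ld$ vanishes somewhere on $K$, take $\ld_2=0$, take $\ld_1/|\ld_1|$ close to $i$, and set $\theta_1=\om/(k|\ld_1|)$. If it does not, compactness gives materials with $\ld_1=ia$ and $\ld_2=-ib$, where $a,b>0$, and we impose $a\theta_1-b\theta_2=\om/k$.

Laminate the three materials with these fractions, and let $W_0$ be the union of the strips assigned to $z_0$. Take
\[
p=\vp,\qquad\psi=\theta_0^{-1}\one_{W_0}\Lap\vp,\qquad\sigma=0,\qquad\FF=\ld\GG .
\]
Then $g\psi=0$ and $\Div\FF=\ld\Div\GG$. Let $\alpha=\sum\theta_l|\ld_l|$. As the period tends to $0$,
\[
\cR\to\alpha\|\Grad\vp-\GG\|^2+\|\ld_*\Div\GG+i\om\Lambda\vp\|_{-1/2}^2\le C\delta^2(\alpha k^2+k),
\]
by \eqref{eq:W1} and \eqref{eq:W2}. The limit of $\cN$ is at least $(\alpha k^2+k)/4$.

\subsection{The case of (R3)}
Fix $k$ and $\vp$. Choose materials with $g_\pm\ne0$ and $|g_\pm\mp i|g_\pm||\le\delta|g_\pm|$, and laminate them with the fractions $|g_\pm|/(|g_+|+|g_-|)$. Take $p=0$, $\FF=0$, $\sigma=i\vp$, and $\psi=\pm\vp/|g_\pm|$ on the strips of $g_\pm$. As the period tends to $0$, we have $\psi\to0$ in $H^{-1}$ and
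\[
\cN\to\frac2{|g_+|+|g_-|},\qquad\cR\le\delta^2\cN+\|\Lap\vp\|_{-1/2}^2+o(1).
\]
It remains to take $g_+$ and $g_-$ small enough.

\subsection{The case of (R4)}
We may assume that (R2) fails. Let $z_n$ be materials with $0\ne g_n\to0$ and $g_n/|g_n|\to si$. By compactness some material has $g=0$. If $\inf_{K'}|\ld|=0$, then $s=1$, since otherwise $\Sigma_\ld(K')$ would contain both $i$ and $-i$. After extraction, either $|\ld_n|\le C|g_n|$, or $\ld_n\neq0$ and $|g_n|/|\ld_n|\to0$.

In the second situation we use the following lemma. It says that a small amount of $z_n$ imitates a coefficient $g=si/M$.

\begin{lemma}\label{le:tune}
Assume that $|g_n|/|\ld_n|\to0$. Consider a trial configuration with values in $K'$, and a measurable $M>0$ on $Q$ with $M$ and $1/M$ bounded. Let $\cR_M$ be the defect with its second term replaced by
\[
\int_Q\frac{|si\psi-M\sigma|^2}{M}+\int_Q\frac{|\sigma|^2}{|g|},
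\]
and assume that $\cR_M<\infty$. For every $\eps>0$ there is a trial configuration on $Q$ with defect at most $\cR_M+\eps$ and size at least $\|p\|_{1/2}^2+\int_Q|\ld||\Grad p|^2-\eps$.
\end{lemma}
\begin{proof}
For large $n$ we have $\theta:=|g_n|M\le1$. Put the material $z_n$ on a finite union $W$ of rectangles, replace $\psi$ by $\one_W\psi/\theta$, and let $\one_W\rightharpoonup\theta$. The first term of the defect tends to its former value, and the fourth is unchanged. The second tends to
\[
\int_Q\frac1M\Big|\frac{g_n}{|g_n|}\psi-M\sigma\Big|^2+\int_Q(1-\theta)\frac{|\sigma|^2}{|g|}.
\]
The limit of the third exceeds its former value by at most
\[
\int_Q\theta\,\frac{|\ld_n\Grad p-\FF|^2}{|\ld_n|}\le C|g_n|\big(\|\Grad p\|^2+\|\FF\|^2/|\ld_n|\big).
\]
The size is at least $\|p\|_{1/2}^2+\int_Q(1-\theta)|\ld||\Grad p|^2-o(1)$. We conclude by letting $n\to\infty$.
\end{proof}

\emph{First case: $|\ld_n|\le C|g_n|$.} Then $\inf_{K'}|\ld|=0$ and $s=1$. For large $n$, let $k=(\om/|g_n|)^{1/3}$, put $z_n$ on $Q$, and take
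\[
p=\vp,\qquad\psi=\Lap\vp,\qquad\sigma=-i\om k^{-1}\vp,\qquad\FF=0 .
\]
We have $g_n\psi-\sigma=g_n(\Lap\vp+k^2\vp)+k^2(i|g_n|-g_n)\vp$, whose norm is at most $2\delta|g_n|k^2$. Hence
\[
\cR\le4\delta^2\om k+4|\ld_n|k^2+\delta^2\om^2k,\qquad\cN\ge k/2 .
\]
Since $|\ld_n|k^2\to0$, this case is settled.

\emph{Second case: $|g_n|/|\ld_n|\to0$ and $\inf_{K'}|\ld|>0$.} Choose a material of $K'$ with $|\ld+si|\ld||\le\delta|\ld|$ and put it on $Q$. Take
\[
p=\vp,\qquad\psi=\Lap\vp,\qquad\sigma=\ld\vp,\qquad\FF=\ld\Grad\vp,\qquad M=k^2/|\ld| .
\]
Then $\Lap\sigma=\Div\FF$ and $\|si\psi-M\sigma\|\le2\delta k^2$, so
\[
\cR_M\le4\delta^2|\ld|k^2+|\ld|^2/|g|+2\om^2k,\qquad\int_Q|\ld||\Grad p|^2\ge|\ld|k^2/4 .
\]
We take $k$ large and apply Lemma \ref{le:tune}.

\emph{Third case: $|g_n|/|\ld_n|\to0$ and $\inf_{K'}|\ld|=0$.} Here $s=1$, and we use layers that follow the level lines of $\vp$. Fix a material $z'\in K'$ with $\ld'\ne0$, for instance one of the $z_n$. Take $k$ large, and then $z''\in K'$ with $|\ld''|\le k^{-2}$. Set $\tau=\om/k$.

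Define $\Phi$ and $\Psi$ on $\bR$ by requiring that $\Phi(0)=0$, that $\Phi'$ and $\Psi$ be $2$-periodic, and that
\[
\begin{aligned}
\Phi'(t)&=3(1-4t^2),&\Psi(t)&=-t&&\text{for }-\tfrac12\le t\le\tfrac12,\\
\Phi'(t)&=0,&\Psi(t)&=t-1&&\text{for }\tfrac12\le t\le\tfrac32 .
\end{aligned}
\]
The functions $\Phi'$ and $\Psi$ are Lipschitz, $\Phi(t)-t$ is bounded, and $\Phi''=24\Psi$ on $(-\frac12,\frac12)$. For $h>0$, let $P$ be the part of $Q$ where $\vp/h\in(-\frac12,\frac12)+2\mathbb Z$. Put $z''$ on $P$ and $z'$ on $Q\setminus P$. By (F4) the function $\vp$ is continuous, so this coefficient is piecewise constant for all but countably many $h$. We use only such $h$, and we take
\[
p=h\,\Phi(\vp/h),\qquad\sigma=i\tau h\,\Psi(\vp/h),\qquad\FF=i\tau\Grad\vp+\Grad\sigma .
\]

On $P$ we have $\FF=0$ and $|\Grad p|\le3|\Grad\vp|$. On $Q\setminus P$ we have $\FF=2i\tau\Grad\vp$ and $\Grad p=0$. So the third term of the defect is at most $36+16\om^2/|\ld'|$.

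As $h\to0$, the function $p$ tends uniformly to $\vp$ and stays bounded in $H^1$, so $p\to\vp$ in $H^{1/2}$. Since $\Lap\sigma-\Div\FF=-i\tau\Lap\vp$, the limit of the fourth term is at most $\delta^2\om^2k$, by \eqref{eq:W2}.

Finally, the chain rule gives
\[
\Lap p=-iM_0\sigma+\Phi'(\vp/h)\Lap\vp,\qquad M_0=\frac{24}{\tau h^2}\,\one_P|\Grad\vp|^2 .
\]
For $N>0$ we set
\[
\psi=-i\min(M_0,N)\,\sigma+\Phi'(\vp/h)\Lap\vp,\qquad M=\min(M_0,N)+1/h .
\]
By (F4), $\psi\to\Lap p$ as $N\to\infty$ in a Lebesgue space of exponent larger than $1$, hence in $H^{-1}$. Moreover $i\psi-M\sigma=i\Phi'(\vp/h)\Lap\vp-\sigma/h$, with $|\sigma|\le\tau h$ and $1/M\le h$. So the two integrals displayed in Lemma \ref{le:tune} are $O(h)$, uniformly in $N$. Taking $h$ small and then $N$ large, we obtain
\[
\cR_M\le37+16\om^2/|\ld'|+\delta^2\om^2k,\qquad\|p\|_{1/2}^2\ge k/3 .
\]
Since $k$ is as large as we wish and $\ld'$ is fixed, Lemma \ref{le:tune} settles this last case.

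By Lemma \ref{le:glue}, the proof of Theorem \ref{th:main} is complete.\qed

\begin{remark}
The last remark of \cite{Cha} states without proof that the problem with $\eta=0$ stays well posed for vanishing coefficients with $\Im\ld\ge0$ and $\Im\ga\le0$. This cannot hold in general, since $K=\{(0,0,it)\,|\,0\le t\le1\}$ satisfies (R2). Explicitly, take wave packets $\vp_n$ in $O_n$ with $\delta_n\to0$, let $\ld=i\om/k_n$ on $Q_n$, and let $\ld=0$ elsewhere. Then
\[
b_1(\vp_n,\xi)=-i\om\langle k_n^{-1}\Lap\vp_n+\Lambda\vp_n,\xi\rangle ,
\]
and \eqref{eq:W2} gives a singular sequence. This identity holds for every $\xi\in H^{1/2}$ whose restriction to $Q_n$ is in $H^1$. So the conclusion is the same if one uses, as in that remark, all fields of finite energy instead of the completion of $\mathbf D$.
\end{remark}

\section*{Appendix - proof of Lemma \ref{le:packet}}
We fix a large $\kappa$ and set $r=\kappa/k$. Constants are independent of $\kappa$ and $k$. The symbol $o(1)$ refers to $k\to\infty$ with $\kappa$ fixed, and all estimates are meant for $k$ large in terms of $\kappa$.

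\emph{Coordinates.} Near a point of $O$, the set $\Omext$ is given by $x_3>f(x')$ with $f$ Lipschitz. Place the origin at a Lebesgue point of $\nabla f$. Let $\Theta(x)=(x',x_3+f(x'))$, and let $\Theta_0$ be the value of its Jacobian matrix at this point. Choose an invertible linear map $T$ preserving the upper half-space such that $\Theta_0T$ is orthogonal. We use the coordinates $y\mapsto\Theta(rTy)$ on the box $\Pi=(-1,1)^2\times(0,1)$, whose base is the patch $Q$. In these coordinates
\[
ds=r^2\rho\,dy,\qquad\Grad p\cdot\Grad\xi\,ds=\mathsf A\nabla_yp\cdot\nabla_y\xi\,dy,\qquad\nabla P\cdot\nabla\Xi\,dx=r\,\mathsf B\nabla_yP\cdot\nabla_y\Xi\,dy ,
\]
the first two identities on $Q$ and the third on $\Pi$. The coefficients $\rho$, $\mathsf A$ and $\mathsf B$ are uniformly bounded and uniformly positive. By the choice of the origin, they tend in measure to $1$, $I$ and $I$ as $r\to0$. We write $|\cdot|_2$ for the $L^2(dy)$ norm on $Q$.

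For $\xi\in H^{1/2}$ let $\Xi=\cE\xi$. The embedding $H^1(U)\subset L^6(U)$ and a change of scale give $\|\Xi\|_{H^1(\Pi,dy)}\le Cr^{-1/2}\|\xi\|_{1/2}$. By the trace inequality,
\begin{equation}\label{eq:slice}
|\Xi(\cdot,y_3)|_2\le Cr^{-1/2}\|\xi\|_{1/2}\qquad\text{for }0\le y_3<1 .
\end{equation}
Taking $y_3=0$, we see that $\|e\|_{-1/2}\le Cr^{1/2}\|e\|$ for every $e\in L^2$ vanishing outside $Q$.

\emph{Construction of $\vp$.} Fix a real non zero $\chi\in C_c^\infty((-1,1)^2)$ and let $\vp_0=\chi(y)\cos(\kappa y_1)$. This function need not belong to $D$, so we correct it. Let $\mathcal B$ be the space of real $v\in L^2(Q)\cap H^1_{\rm loc}(Q)$ with $\operatorname{div}_y(\mathsf A\nabla_yv)=0$. It is closed in $L^2(Q)$ by Caccioppoli's inequality. Let $v$ be the orthogonal projection of $\Delta_y\vp_0$ on $\mathcal B$ in $L^2(\rho\,dy)$. Using Caccioppoli's inequality again,
\[
\int_Q\rho v^2\,dy=\int_Q(\rho-1)\,v\,\Delta_y\vp_0\,dy+\int_Q(\mathsf A-I)\nabla_yv\cdot\nabla_y\vp_0\,dy=o(1)\,|v|_2 .
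\]
So $|v|_2=o(1)$.

Extend $f_0=r^{-2}(\Delta_y\vp_0-v)$ by zero to $\Ga$. It is orthogonal to $\mathcal B$, which contains the constants, so $f_0=\Lap\vp$ for a real $\vp\in D$. Let $\zeta\in L^2$ be real, with zero mean and vanishing on $Q$, and solve $\Lap u=\zeta$. Then $u|_Q\in\mathcal B$, and hence $\int\vp\zeta=\int f_0u=0$. Thus $\vp$ is constant outside $Q$, and we choose this constant to be $0$. Then $\vp-\vp_0\in H^1_0(Q)$ and
\[
\operatorname{div}_y\big(\mathsf A\nabla_y(\vp-\vp_0)\big)=(\rho-1)\Delta_y\vp_0-\rho v+\operatorname{div}_y\big((I-\mathsf A)\nabla_y\vp_0\big).
\]
The right hand side tends to $0$ in $H^{-1}(Q,dy)$, so $\vp\to\vp_0$ in $H_0^1(Q,dy)$. It follows that $\|\vp\|\ge cr$. By interpolation between $L^2$ and $H^1$, we also get $\|\vp-\vp_0\|_{1/2}=o(1)\,r^{1/2}$.

\emph{The differential estimates.} Define $\GG$ on $Q$ by $\GG\cdot\Grad\xi\,ds=\partial_{y_1}\vp_0\,\partial_{y_1}\xi\,dy$ for all $\xi$. For a bounded function $\ell$ of $y_2$, integration by parts in $y_1$ gives
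\[
\Div(\ell\,\GG)=\ell\,r^{-2}\rho^{-1}\partial_{y_1}^2\vp_0 ,
\]
which proves the last assertion of the lemma. We have $|\partial_{y_2}\vp_0|\le C$, and both $\Delta_y\vp_0+\kappa^2\vp_0$ and $\partial_{y_1}^2\vp_0+\kappa^2\vp_0$ are bounded by $C\kappa$. Hence
\begin{equation}\label{eq:diff}
\|\Grad\vp-\GG\|\le C,\qquad\|\Lap\vp+k^2\vp\|+\|\Div\GG+k^2\vp\|\le C\kappa/r=Ck .
\end{equation}
By the consequence of \eqref{eq:slice} noted above,
\begin{equation}\label{eq:diffneg}
\|k^{-1}\Lap\vp+k\vp\|_{-1/2}+\|k^{-1}\Div\GG+k\vp\|_{-1/2}\le Cr^{1/2}.
\end{equation}

\emph{The estimate for $\Lambda$.} Let $P=\vp_0(y_1,y_2)\,e^{-\kappa y_3}\chi_0(y_3)$, where $\chi_0$ is smooth, equal to $1$ near $0$, and equal to $0$ for $y_3\ge1/2$. Then $|\Delta_yP|\le C\kappa e^{-\kappa y_3}$. Since $\Xi$ is harmonic and $P$ extends $\vp_0$,
\[
\langle\Lambda\vp_0,\xi\rangle=\int_U\nabla P\cdot\nabla\overline\Xi\,dx=r\kappa\int_Q\vp_0\overline\xi\,dy-r\int_\Pi\Delta_yP\,\overline\Xi\,dy+r\int_\Pi(\mathsf B-I)\nabla_yP\cdot\nabla_y\overline\Xi\,dy .
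\]
By \eqref{eq:slice}, the second term on the right is bounded by $Cr^{1/2}\|\xi\|_{1/2}$. The third is $o(1)\,r^{1/2}\|\xi\|_{1/2}$. The first differs from $k\int\vp\overline\xi\,ds=r\kappa\int_Q\rho\,\vp\overline\xi\,dy$ by $o(1)\,r^{1/2}\|\xi\|_{1/2}$. Therefore
\begin{equation}\label{eq:dtn}
\|\Lambda\vp-k\vp\|_{-1/2}\le Cr^{1/2}.
\end{equation}

We finally divide $\vp$ and $\GG$ by $\|\vp\|\ge c\kappa/k$. Then \eqref{eq:diff} gives \eqref{eq:W1} with $C/\kappa$ in place of $\delta$, while \eqref{eq:diffneg} and \eqref{eq:dtn} give \eqref{eq:W2} with $C/\kappa^{1/2}$ in place of $\delta$. Choosing $\kappa$ large enough proves the lemma.\qed

\end{document}
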